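# High Overtones of Melted Holographic Mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mesons in a holographic plasma melt through the quasinormal modes of a D7-brane that enters the black hole. For massive quarks the embedding has no closed form, and these modes have mostly been studied numerically. We show that a massive brane ends behind the horizon, either on the singularity or, above a unique threshold, by the collapse of its three-sphere. From the end point we obtain the spacing and the offset of the high scalar and vector overtones. The formula is proved, with an error bound, for light quarks and for embeddings near the limiting one. At the remaining masses we prove that no other asymptotically equally spaced spectrum is possible. For light quarks the spacing depends on the mass as $m_q^{3/2}$, and the offset is discontinuous at $m_q=0$. We also prove that the scalar channel has a purely imaginary mode at every non-zero mass.

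## 1. Introduction

Quarks are added to the $\mathcal N=4$ plasma by placing probe D7-branes in the AdS black hole. Hoyos, Landsteiner and Montero [1] identified the late stages of meson melting with the quasinormal modes of branes that cross the horizon. For massless quarks they computed ten scalar frequencies and fitted them, in units of $\pi T$, by
$$\omega_n\simeq 2n(1-i)+0.219+0.221\,i. \tag{1.1}$$
For massive quarks they obtained three modes numerically.

Several parts of this picture have since been refined. The massless vector spectrum is known exactly [2]. Paredes, Peeters and Zamaklar [3] found the behaviour of a fixed overtone as the brane approaches the limiting embedding, which just touches the horizon. Kaminski et al. [4] extended the numerics and discovered a purely imaginary scalar mode that [1] had missed.

High overtones of black holes are usually obtained by continuing the wave equation to the singularity [5, 6, 7]. Hartnoll and Zhiboedov [8] did this for backgrounds known only numerically, assuming that no complex singularity obstructs the continuation. Such obstructions do occur in other models [9]. Bitaghsir Fadafan [10] controlled the continuation for a massless D7-brane in an electric field, where the background is explicit. We know of no corresponding result for the massive embeddings of [1]. These solve a non-linear equation, whose complex singularities are not known in advance.

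Our main result is
$$\boxed{\;\omega_n=\frac{\pi}{X+i\pi/4}\left(n+\frac k2+\frac{i}{2\pi}\log g\right)+O(n^{-\beta})\;} \tag{1.2}$$
Here $X+i\pi/4$ is the tortoise distance from the boundary to the end of the brane, and $k$ is the number of purely imaginary modes. The constants $g$ and $\beta$ depend only on how the brane ends:

- if it reaches the singularity, $g=(\sqrt5-1)/2$ and $\beta=2/5$;
- if its sphere collapses first, $g=\sqrt{2+\sqrt2}$ and $\beta=1/4$.

We prove (1.2) in an open range of masses of each kind. At every non-zero mass we determine the parity of $k$ and prove a sum rule that recovers $X$ from the spectrum. At intermediate masses, (1.2) itself is proved only under the assumption that the overtones form a single asymptotic arithmetic progression.

Section 2 continues the embeddings through the horizon. Section 3 contains the results on the spectrum, and section 4 their consequences for masses and widths. Section 5 lists what remains open. The connection formula is derived in the appendix.

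## 2. D7-brane embeddings behind the horizon

We use the coordinates of [1], with $\pi T=1$ and $f=1-z^4$. The boundary is at $z=0$ and the horizon at $z=1$. The brane wraps a three-sphere of radius $\cos\theta(z)$, and its Lagrangian is $z^{-5}\cos^3\theta\,\sqrt{1+z^2f\theta_z^2}$. Define
$$C=(1+z^2f\theta_z^2)^{-1/2},\qquad U=zC\theta_z,\qquad W=z^{-3}\cos^3\theta .$$
The equation of motion becomes
$$z\theta_z=U/C,\qquad zfU_z=4U-3C\tan\theta,\qquad C^2=1-fU^2. \tag{2.1}$$
For each $\theta_h\in(0,\pi/2)$ there is one solution analytic at $z=1$ with $\theta(1)=\theta_h$, and it depends analytically on $\theta_h$. The quark mass is $m_q=\frac12m\sqrt\lambda\,T$, where $m=\lim_{z\to0}\theta/z$. The limiting embedding corresponds to $\theta_h\to\pi/2$.

Outside the horizon put $z^{-2}=\cosh2\rho$ and $\sin\alpha=\sqrt f\,U$. Then
$$\theta_\rho=-\tan\alpha,\qquad \alpha_\rho=3\tan\theta-4\coth4\rho\,\tan\alpha . \tag{2.2}$$
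The region $0<\alpha<\theta$ is invariant, because $\alpha_\rho>0$ at $\alpha=0$ and $(\theta-\alpha)_\rho>0$ at $\alpha=\theta$. Thus $\theta$ decreases. Its limit is zero, since a positive limit would keep $\alpha$ away from zero.

In the time $\log z$, the point $z=\theta=U=0$ is a node of (2.1) with exponents $1,1,3$. By the Poincaré–Dulac theorem, the solution is a convergent series in $z$ and $z^3\log z$. The coefficient of the logarithm is fixed by $m$ and the terms of (2.1) up to cubic order. To that order $f=1$, and for $f=1$ the function $\arcsin(mz)$ is an exact solution. The logarithm is therefore absent, contrary to a remark in [1], and $\theta$ is odd and analytic at $z=0$.

Inside the horizon put $z^{-2}=\cos2\tau$ and $C=\cosh\eta$. The singularity is at $\tau=\pi/4$, and
$$\theta_\tau=\tanh\eta,\qquad \eta_\tau=3\tan\theta-4\cot4\tau\,\tanh\eta, \tag{2.3}$$
with $\eta\simeq\frac32\tau\tan\theta_h$ at small $\tau$. In terms of $w=\frac12\sin4\tau\cos^3\theta$ and $P=w\sinh\eta$, this reads
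$$\theta_\tau=\frac{P}{\sqrt{P^2+w^2}},\qquad P_\tau=-\frac{w\,\partial_\theta w}{\sqrt{P^2+w^2}} . \tag{2.4}$$
The momentum $P$ is positive and increasing. The brane ends at the first $\tau_e>0$ at which $w=0$. The system (2.4) is regular there, so $\theta$ and $P$ are analytic at $\tau_e$. Moreover $\theta_\tau(\tau_e)=1$, so the brane becomes null.

**Proposition 1.** *There is a threshold $\theta_*\in(\pi/4,\pi/3)$ with the following properties. For $\theta_h<\theta_*$ the brane reaches the singularity with $\theta<\pi/2$. For $\theta_h>\theta_*$ its sphere collapses at some $\tau_e<\pi/4$. For $\theta_h=\theta_*$ the two events coincide.*

*Proof.* The first two behaviours are open conditions on $\theta_h$, by the regularity of (2.4). Take two solutions with $\tilde\theta_h>\theta_h$. Initially $\tilde\eta>\eta$, and $\tilde\theta-\theta$ grows as long as this holds. At a first zero of $\tilde\eta-\eta$, (2.3) would give it a positive derivative, which is impossible. The solutions are thus strictly ordered, and at most one value of $\theta_h$ separates the two behaviours.

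Since $\theta_\tau<1$, every $\theta_h\le\pi/4$ is of the first kind. Next, $4\cot4\tau\tanh\eta\le\eta/\tau$ gives $\eta\ge c\tau$ with $c=\frac32\tan\theta_h$. If the solution with $\theta_h=\pi/3$ reached $\tau=\pi/4$, then $\theta$ would have grown by at least $c^{-1}\log\cosh(c\pi/4)>0.525>\pi/6$. So it is of the second kind. ∎

The first order transition lies at $\sin\theta_h\approx0.939$ [4], well above $\theta_*$. Both behaviours therefore occur in the thermodynamically preferred phase.

The tortoise coordinate on the brane is $x=\int_0^z dz/(fC)$, with the contour passing above $z=1$. The exterior maps to $x>0$. The interior maps to the half-line $\operatorname{Im}x=\pi/4$ that ends at
$$x_s=X+\frac{i\pi}4,\qquad X=\mathrm{P.V.}\!\int_0^{z(\tau_e)}\frac{dz}{fC}. \tag{2.5}$$
For the massless brane $X=\pi/4$. For all others $X>\pi/4$, because $C<1$ outside and $C>1$ inside.

We call the embedding *regular* at a complex point $x$ if $z,\theta,C$ are analytic there and $z\cos\theta\neq0$.

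**Proposition 2.** *The embedding has period $i\pi/2$ and is regular on $\operatorname{Re}x\ge X$, except at the points $x_s+il\pi/2$, $l\in\mathbb Z$.*

*Proof.* Let $q=ie^{-2x}$, which is positive on the interior. Let $\zeta=\tanh(\eta/2)$ and $v=1-\sqrt{\cos2\tau}$. The equation $v_{\tau\tau}=(1-v)+(1-v)^{-3}=2+2v+\dots$ shows that $v(\tau)$ has non-negative Taylor coefficients. So do
$$N=v_\tau=2\tau+\dots,\qquad \mu=2-4(1-v)+2(1-v)^{-3}=10v+\dots$$
Since $x_\tau=-1/(NC)$, equation (2.3) becomes
$$2q\tau_q=N\frac{1+\zeta^2}{1-\zeta^2},\qquad 2q\theta_q=\frac{2N\zeta}{1-\zeta^2},\qquad 2q\zeta_q+2\zeta=\tfrac32N(1+\zeta^2)\tan\theta+\mu\zeta .$$
By induction on the order, $\tau$ and $\zeta$ are odd series in $q$ and $\theta$ is an even series, all with positive coefficients.

By Pringsheim's theorem the series converge up to the first singularity on the positive axis, $q_s=e^{-2X}$. They are bounded there, so they converge on the closed disc. Away from $q=\pm q_s$, the triangle inequality gives $|\tau|<\pi/4$, $|\theta|<\pi/2$ and $|\zeta|<1$. The equations are analytic at such values, so the solution continues across the circle. Finally, $z,\theta,C$ are even in $q$, which gives the period. ∎

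## 3. Quasinormal Modes

We consider $S^3$ singlets at zero spatial momentum, with time dependence $e^{-i\omega t}$. Primes denote $d/dx$. The scalar equation of [1] and the vector equation of [2, 4] both take the form $(G\vartheta')'+G(\omega^2+\mathcal M)\vartheta=0$, with
$$\text{scalar:}\quad G=WC^2,\quad \mathcal M=\frac{3f}{z^2\cos^2\theta};\qquad\qquad \text{vector:}\quad G=\frac{\cos^3\theta}{z},\quad\mathcal M=0 .$$
For $\psi=\sqrt G\,\vartheta$ this is
$$-\psi''+V\psi=\omega^2\psi,\qquad V=\frac{(\sqrt G)''}{\sqrt G}-\mathcal M . \tag{3.1}$$

The potential is analytic wherever the embedding is regular. Only a zero of $C$ in the scalar channel needs checking. From (2.1),
$$C'=3C\theta'\tan\theta-\frac{2(1+f)}{z}(1-C^2),\qquad \frac{W'}W=-\frac{3fC}z-3\theta'\tan\theta,\qquad z'=fC .$$
Hence $C''+C'W'/W$ is divisible by $C$, and $V$ has no pole there.

At the boundary, $V-3/(4x^2)$ is analytic in both channels. At the horizon, $V$ is a power series in $e^{-4x}$ without constant term.

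Near the end point let $\sigma=\tau_e-\tau$ and $\xi=x-x_s$. We have $C=\sqrt{P^2+w^2}/w$ and $x_\tau=-W/\sqrt{P^2+w^2}$. So each of $z,\cos\theta,C,\xi$ is a power of $\sigma$ times a non-vanishing analytic function. It follows that $\sigma\sim\xi^\beta$, that $G\sim\xi^{-a}$ for the scalar, and that $G\sim\xi^{a}$ for the vector, with these exponents:

| | $z$ | $\cos\theta$ | $C$ | $\beta$ | $a$ | $g=2\sin\frac{\pi a}2$ |
|---|---|---|---|---|---|---|
| $\theta_h<\theta_*$ | $\sigma^{-1/2}$ | $1$ | $\sigma^{-1}$ | $2/5$ | $1/5$ | $(\sqrt5-1)/2$ |
| $\theta_h=\theta_*$ | $\sigma^{-1/2}$ | $\sigma$ | $\sigma^{-4}$ | $2/11$ | $7/11$ | $2\sin(7\pi/22)$ |
| $\theta_h>\theta_*$ | $1$ | $\sigma$ | $\sigma^{-3}$ | $1/4$ | $3/4$ | $\sqrt{2+\sqrt2}$ |

In each case $\xi^2\mathcal M=O(\sigma)$. Thus, in any sector of bounded opening,
$$V=\frac{j^2-\frac14+O(|\xi|^\beta)}{\xi^2},\qquad j=\frac{1\pm a}2,\qquad 2\cos\pi j=\mp g, \tag{3.2}$$
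where the upper signs refer to the scalar.

The ingoing solution is $\psi_+=e^{i\omega x}\big(1+\sum_{l\ge1}c_le^{-4lx}\big)$. It has at most simple poles, at $\omega=-2il$. Define
$$F(\omega)=\lim_{x\to0}x^{1/2}\psi_+,\qquad D(\omega)=\frac{F(\omega)}{\Gamma(1-i\omega/2)} .$$
The function $D$ is entire and obeys $D(-\bar\omega)=\overline{D(\omega)}$. Its zeros are the quasinormal frequencies, which we count with multiplicity.

We say that the end point is *visible* if the embedding is regular on the trapezoid
$$\mathcal T=\{0\le\operatorname{Im}x\le\pi/4,\ \ 0\le\arg x\le\gamma\},\qquad\gamma=\arg x_s,$$
apart from the vertices $0$ and $x_s$. The following lemma is proved in the appendix.

**Lemma 3.** *Let $|\omega|\to\infty$ with $\operatorname{Re}\omega\ge0$, at distance at least $\frac12$ from the points $-2il$. For $\operatorname{Im}\omega\ge0$ we have $\sqrt{-i\pi\omega/2}\,F\to1$. In a sector adjacent to the negative imaginary axis,*
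$$\sqrt{-i\pi\omega/2}\;F=1+O(|\omega|^{-\beta})-\frac{2\cos\pi j+O(|\omega|^{-\beta})}{1-e^{-\pi\omega}}\,e^{2i\omega x_s}. \tag{3.3}$$
*If the end point is visible, (3.3) holds in the whole fourth quadrant. In all cases $F\sinh(\pi\omega/2)$ is entire of exponential type.*

### 3.1 Arbitrary mass

Let $\omega_1,\omega_2,\dots$ be the frequencies with positive real part, ordered by modulus. Let $k$ be the number of frequencies on the imaginary axis.

**Theorem 4.** *Let $0<\theta_h<\pi/2$.*

*(a) The number $k$ is finite. It is odd in the scalar channel and even in the vector channel.*

*(b) In both channels, $\displaystyle\sum_{|\omega_n|<R}\operatorname{Re}\frac1{\omega_n}=\frac X\pi\log R+O(1)$.*

*(c) If $\omega_n=\Delta(n+d)+O(n^{-\delta})$ for some $\Delta\neq0$, $d\in\mathbb C$ and $\delta>0$, then $\Delta=\pi/x_s$ and $d=\frac k2+\frac i{2\pi}\log g$.*

*(d) If the end point is visible, then (1.2) holds.*

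*Proof.* (a) Near the negative imaginary axis the last term of (3.3) dominates, on both sides of the axis by symmetry. On each circle $|\omega+2il|=\frac12$, the ratio of $D$ to the corresponding approximation tends to one. The ratio is holomorphic in the disc, so the same holds inside. Hence $D$ has only finitely many zeros in a sector around this axis. By Lemma 3 it also has only finitely many in the upper half-plane.

Stirling's formula now gives, as $y\to+\infty$,
$$D(iy)\sim\frac{\sqrt2}{\pi y}\Big(\frac y{2e}\Big)^{-y/2},\qquad D(-iy)\sim2\cos\pi j\;\frac{\sqrt2}{\pi y}\Big(\frac y{2e}\Big)^{y/2}e^{2Xy}. \tag{3.4}$$
The function $D$ is real on the imaginary axis. So $k$ is odd exactly when $\cos\pi j<0$, which by (3.2) is the scalar case.

(b) Carleman's formula [11] for a function $E$ of exponential type, with zeros $\omega_n$ in the right half-plane, reads
$$\sum_{|\omega_n|<R}\operatorname{Re}\frac1{\omega_n}=\frac1{2\pi}\int_1^R\Big(\frac1{y^2}-\frac1{R^2}\Big)\log|E(iy)E(-iy)|\,dy+O(1).$$
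Take $E=F\sinh(\pi\omega/2)$. By (3.4) the logarithm equals $2Xy+\log|\sin(\pi y/2)|+O(\log y)$, which gives the claim.

(c) We compare the product over zeros with (3.4), in the spirit of [12]. The zero-free regions found in (a) force $\operatorname{Re}\Delta>0$. Replacing $\omega_n$ by $\Delta(n+d)$ changes the Hadamard product at $\omega=\pm iy$ by a constant times $1+o(1)$, because $\sum_n n^{-\delta}/(n+y)\to0$. Since $D$ has order one, there are real constants $c,c'$ such that
$$D(\pm iy)\sim c\,(\pm y)^k\,e^{\mp c'y}\,\big|\Gamma(1+d\mp iy/\Delta)\big|^{-2}.$$
Stirling's formula turns this into
$$\log|D(iy)D(-iy)|=2\pi y\operatorname{Re}\Delta^{-1}+(2k-4\operatorname{Re}d-2)\log y+O(1),$$
$$\log|D(-iy)/D(iy)|=4\,y\log y\,\operatorname{Im}\Delta^{-1}+\text{const}\cdot y+2\pi\operatorname{Im}d+o(1).$$
By (3.4), the first expression equals $2Xy-2\log y+O(1)$. The second equals $y\log y+\text{const}\cdot y+\log g+o(1)$. Matching terms gives $\Delta$ and $d$.

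(d) By (3.3), large zeros in the fourth quadrant lie in a strip where $\operatorname{Im}(\omega x_s)$ is bounded. There $e^{-\pi\omega}$ is exponentially small. Rouché's theorem gives one simple zero within $O(|\omega|^{-\beta})$ of each root of $2\cos\pi j\,e^{2i\omega x_s}=1$, and no others. Thus (c) applies with $\delta=\beta$. ∎

It remains to establish visibility, which is a property of the non-linear equation (2.1).

### 3.2 Light quarks

**Theorem 5.** *For all sufficiently small $\theta_h>0$ the end point is visible, so (1.2) holds. As $\theta_h\to0$,*
$$X-\frac\pi4\sim\frac{\Gamma(1/4)^2}{12\sqrt\pi}\left(\frac{2\sqrt2\,\theta_h}{\pi}\right)^{3/2},\qquad m\sim\frac{\sqrt\pi}{\Gamma(3/4)^2}\,\theta_h . \tag{3.5}$$

*Proof.* With $r=1/z$ and $P=(1-r^4)U\cos^3\theta$, the equations are
$$P_r=-\frac{3r^3\cos^2\theta\sin\theta}{C},\qquad \theta_r=-\frac{P}{r(1-r^4)C\cos^3\theta},$$
$$C^2=1+\frac{P^2}{r^4(1-r^4)\cos^6\theta},\qquad x_r=\frac{r^2}{(1-r^4)C}.$$
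The linearised solution is $\theta=\theta_h\,{}_2F_1(\frac14,\frac34;1;1-r^4)$. At large $r$ it gives the stated $m$. As $r\to0$ its momentum tends to $b^2:=2\sqrt2\,\theta_h/\pi$.

Fix a small $\delta>0$, and define a curve $\Lambda$ in three pieces:

1. It follows $\arg r=-\pi/4$ from $0$ to $|r|=2b$, avoiding the point $be^{-i\pi/4}$ by a semicircle of radius $\delta b$ on the side of the real axis.
2. It follows $|r|=2b$ to $\arg r=-\pi/4-\delta$.
3. It follows that ray to infinity.

Let $\Omega$ be the closed region between $\Lambda$ and the positive real axis. On $\Omega$, $|1+b^4/r^4|$ is comparable to $1+b^4/|r|^4$.

Fix a small $r_1$. On $\Omega\cap\{|r|\ge r_1\}$, which includes the horizon and the boundary, the linearised solution is accurate up to $o(\theta_h)$. Now integrate inwards, first along the real axis and then along circular arcs. As long as $\theta$ and $P/b^2-1$ are small, $|C|$ is comparable to $1+b^2/|r|^2$. The equations then give
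$$|\theta|\le c\,\theta_h\log\frac1{\max(|r|,b)},\qquad |P/b^2-1|\le c\,r_1^4\log\frac1{r_1}+o(1),$$
with $c$ independent of $r_1$. Both quantities therefore stay small, and the solution exists throughout $\Omega$. Since $r_1$ is arbitrary,
$$C=(1+b^4/r^4)^{1/2}\,(1+o(1))\quad\text{uniformly on }\Omega. \tag{3.6}$$

On the real axis, the same estimates give
$$X-\frac\pi4=\int_0^\infty\frac{r^2(1-C^{-1})}{1-r^4}\,dr\sim b^3\int_0^\infty\Big(u^2-\frac{u^4}{\sqrt{1+u^4}}\Big)du=\frac{b^3}3\int_0^\infty\frac{du}{\sqrt{1+u^4}},$$
because the range $r\ge r_1$ contributes only $O(b^4)$. This proves (3.5), and shows that $\gamma\to\pi/4$.

Next let $L=\operatorname{Im}(e^{-i\gamma}x)$. It vanishes at $0$ and $x_s$, and $L\le0$ on $\mathcal T$. We show that $L>0$ on $\Lambda$, apart from its ends.

*The range $|r|\le2b$.* By (3.6), $x-x_s=b^3I(r/b)(1+o(1))$, where $I(u)=\int_0^u u^4du/\sqrt{1+u^4}$. On $\arg u=-\pi/4$,
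$$\operatorname{Im}\big(e^{-i\pi/4}I\big)=\int_0^{\min(|u|,1)}\frac{s^4\,ds}{\sqrt{1-s^4}} .$$
For $|u|\le2$ this is at least a fixed positive multiple of $|I|$. For small $\delta$ the same holds on the semicircle and on the arc. Hence $L>0$.

*The range $2b\le|r|\le\frac12$.* Here $\arg dx=3\arg r-\arg(1-r^4)-\arg C$ lies within $\delta$ of $-3\pi/4-3\delta$. Hence $L$ increases.

*The range $|r|\ge\frac12$.* Here $x$ converges, with small relative error, to $\int_0^z dz/(1-z^4)$. Along the full ray $\arg z=\pi/4+\delta$, this integral traces a curve from $0$ to $(1+i)\pi/4$. The direction of its tangent decreases strictly from $\pi/4+\delta$ to $\pi/4-3\delta$. The curve therefore lies strictly above its chord, and again $L>0$.

The real $r$ axis maps onto the two horizontal sides of $\mathcal T$, and $x_r\ne0$ on $\Omega\setminus\{0\}$. So the inverse map $r(x)$ continues from the horizon along every path in $\mathcal T$ without meeting $\Lambda$. Since $\mathcal T$ is simply connected, the end point is visible. ∎

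### 3.3 Near-limiting embeddings

Put $\phi=\pi/2-\theta$, $\phi_h=\pi/2-\theta_h$ and $p=\rho/\phi$. Let a dot denote $d/ds$, where $s=-2x+\text{const}$. Divide $\rho$ and $\phi$ by $\phi_h$ and let $\phi_h\to0$. Then (2.2) reduces to the Rindler problem of [13, 14],
$$\dot\rho=\rho\cos\alpha,\qquad\dot\phi=\rho\sin\alpha,\qquad\dot\alpha=3p\cos\alpha-\sin\alpha, \tag{3.7}$$
with $\phi\to1$ and $\rho\sim e^s$ as $s\to-\infty$. It implies
$$\dot p=p(\cos\alpha-p\sin\alpha),\qquad (\phi^3\dot\rho)^{\displaystyle\cdot}=\phi^3\rho,\qquad \phi\ddot\phi=3\dot\rho^2=3(\rho^2-\dot\phi^2). \tag{3.8}$$
By reality we may work in the strip $0\le\operatorname{Im}s\le\pi/2$. The interior of the brane lies on the upper edge. It ends at a point $s_c$, where $\phi\propto(s_c-s)^{1/4}$.

**Lemma 6.** *The solution is analytic, with $\rho\phi\neq0$, on the closed strip apart from $s_c$.*

*Proof.* On the real axis $0<\alpha<\pi/2$. With $p=\cot\chi$, the usual monotonicity formula for minimal surfaces takes the form
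$$\frac d{ds}\Big[\cos\chi\sin^3\chi\cos(\alpha-\chi)\Big]=5\cos^2\chi\sin^3\chi\sin^2(\alpha-\chi).$$
The bracket is positive. By LaSalle's principle, $(p,\alpha)\to(1/\sqrt3,\pi/3)$ as $s\to+\infty$.

We claim that, in the open strip,
$$\text{(i)}\ \ 0<\operatorname{Re}\alpha<\pi,\qquad\text{(ii)}\ \ \operatorname{Im}\dot\phi>0,\qquad\text{(iii)}\ \ 0<\arg\rho<\operatorname{Im}s .$$

Far to the left these follow from the horizon series. The functions $\rho=e^s+\dots$ and $\alpha=\frac32e^s+\dots$ are odd real series in $e^s$. The functions $\dot\phi=\frac32e^{2s}+\dots$ and $s-\log\rho=\frac9{16}e^{2s}+\dots$ are even real series.

Far to the right, $(p,\alpha)$ is close to the fixed point across the whole strip. The logarithmic derivatives of $\rho$ and $\dot\phi$ tend to $\frac12$, so the claims hold there too. They also hold near the real axis, where $\ddot\phi>0$ and $0<\cos\alpha<1$.

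Let $Y\le\pi/2$ be the largest height below which the solution is analytic and obeys (i)–(iii). Suppose that $Y<\pi/2$.

*The solution extends to $\operatorname{Im}s=Y$.* By (ii), $\operatorname{Im}\phi$ increases along horizontal lines. Near any point of the line $\operatorname{Im}s=Y$ it is therefore bounded above and below by positive constants. The gradient estimate for bounded harmonic functions gives $\phi=O(1+|\log(Y-\operatorname{Im}s)|)$. So $\phi^{\pm3}$ are integrable along vertical segments.

The linear equation in (3.8) then bounds $\rho$ and $\phi^3\dot\rho$. The relation $\dot\phi^2=\rho^2-\dot\rho^2$ bounds $\dot\phi$. The second order equations are regular for $\phi\ne0$, so the solution extends. By (iii), $\rho$ has no zero on the line, since near a zero its argument would sweep an angle of at least $\pi$. Hence $\alpha$ extends as well.

*The inequalities remain strict.* Suppose a non-constant analytic function has positive imaginary part below a horizontal line and is real at a point of the line. Then its derivative at that point is real and strictly negative. We apply this to each inequality.

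If (i) fails, then $\sin\alpha$ is imaginary and $0=\operatorname{Re}\dot\alpha=\pm3\cosh(\operatorname{Im}\alpha)\operatorname{Re}p$. So $p$ is imaginary too. The equations for $p$ and $\alpha$ preserve both properties along the whole horizontal line. This contradicts the limit at its right end.

If (ii) fails, then $\dot\phi$ is real and $\ddot\phi<0$, so $\operatorname{Im}(\phi\ddot\phi)<0$. But (3.8) and (iii) give $\operatorname{Im}(\phi\ddot\phi)=3\operatorname{Im}\rho^2\ge0$.

If the upper bound in (iii) fails, then $\cos\alpha>1$, which (i) excludes. If the lower bound fails, then $\rho$ and $\cos\alpha$ are real. By (i), $\alpha$ is real, so $\dot\phi$ is real, which (ii) excludes.

Thus $Y$ could be increased, and we conclude that $Y=\pi/2$.

On the upper edge to the left of $s_c$, the solution is the real interior one. Just to the right of $s_c$ we have $\arg\phi\simeq\pi/4$. By (ii), $\operatorname{Im}\phi$ has a positive lower bound near the rest of the edge. The extension argument above then applies there too. ∎

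**Theorem 7.** *For $\theta_h$ sufficiently close to $\pi/2$ the end point is visible, so (1.2) holds. Moreover $X=\log(1/\phi_h)+O(1)$.*

*Proof.* Fix a large $s_1$. The rescaled equations, the horizon series and the regular system (2.4) all depend analytically on $\phi_h^2$. By Lemma 6, for small $\phi_h$ the exact solution is regular on the part $\operatorname{Re}s\le s_1$ of the strip, apart from its own end point.

In the unscaled variables $(\rho,p,\alpha)$, the exact equations are analytic near the fixed point $(0,1/\sqrt3,\pi/3)$. Its exponents are $\frac12$ in the $\rho$ direction and $(-5\pm i\sqrt7)/4$ in the other two. So for real $s\ge s_1$ the solution stays in a prescribed neighbourhood of this point until $\rho$ reaches a small fixed value $\rho_1$. This takes a time $2\log(1/\phi_h)+O(1)$. From a small enough neighbourhood the flow exists for all complex times of modulus at most $\pi/2$. This part of the strip is therefore regular too.

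At $\rho=\rho_1$ the data lie in a compact subset of $0<\alpha<\theta<\pi/2$. By section 2, the remaining real interval in $x$ has bounded length, and the solution is regular in a neighbourhood of it of fixed width, apart from $x=0$. This gives the estimate for $X$. Above that interval $\mathcal T$ has height $O(1/X)$, so for small $\phi_h$ it lies inside the neighbourhood. ∎

## 4. Masses and widths of the overtones

Write $\omega_n=\Omega_n-i\Gamma_n/2$. Wherever (1.2) holds,
$$\frac{\Gamma_n}{\Omega_n}\to\frac{\pi}{2X}<2 .$$
The ratio drops below its massless value $2$ by an amount proportional to $m^{3/2}$. It vanishes like $1/\log(1/\phi_h)$ at the limiting embedding. The same logarithm governs the opposite limit of fixed $n$ studied in [3]. The scalar and vector overtones approach the same line in the complex plane and alternate along it.

For the massless brane $x_s=(1+i)\pi/4$, and the scalar index is $j=0$. The same calculation then gives an even $k$ and $g=2$. The frequencies approach $2n(1-i)+(1+i)\log2/\pi$, as expected from [6, 7]. Since $\log2/\pi\approx0.2206$, this accounts for the fit (1.1).

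An arbitrarily small quark mass changes $2\cos\pi j$ from $2$ to $-(\sqrt5-1)/2$. The limits $m\to0$ and $n\to\infty$ therefore do not commute.

This change of sign also explains the imaginary mode found in [4]. Take any large disc centred at the origin that contains all imaginary zeros of the massless $D$ and has no zero on its boundary. It contains an even number of zeros, and by Hurwitz's theorem this persists at small mass. Zeros off the axis come in pairs, so Theorem 4(a) places an imaginary zero outside the disc. That zero lies in the lower half-plane, because $V$ is uniformly bounded below. Hence a purely damped mode comes in from $-i\infty$ when the mass is switched on.

The second and third frequencies tabulated in [1] already show these features roughly. With $\Delta=\omega_3-\omega_2$, they give:

| $\theta_h$ | $0$ | $0.8$ | $1.0$ | $1.2$ | asymptotic value |
|---|---|---|---|---|---|
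| $\operatorname{Im}(\pi/\Delta)$ | $0.78$ | $0.77$ | $0.78$ | $0.72$ | $\pi/4$ |
| $\operatorname{Re}(\omega_2/\Delta)-2$ | $-0.01$ | $0.39$ | $0.47$ | $0.45$ | $k/2$ |

The second row is consistent with $k=0$ for the massless brane and $k=1$ for the massive ones. This comparison plays no part in the proofs.

## 5. Conclusions and Outlook

The high overtones of melted mesons are controlled by the point where the flavour brane ends behind the horizon. Its position fixes their spacing, and the manner in which the brane ends fixes their offset. All our statements concern the classical probe equations. The interior enters only as the analytic continuation of the exterior solution.

Two questions remain open. First, Theorems 5 and 7 do not give explicit mass ranges, and we have not proved visibility between them, in particular near $\theta_*$. There we have the parity of $k$, the sum rule and the uniqueness statement of Theorem 4(c), but we have not excluded additional lines of modes. Second, we have determined $k$ only modulo two. Inequalities like those of Lemma 6 for the full system (2.1) would settle the first question.

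## Appendix A. Connection Method

We prove Lemma 3. The method is the Bessel matching of [5, 6], with error bounds of the standard Volterra type [15].

For $\operatorname{Im}\omega\ge0$ we compare (3.1) on the real axis with the equation for the potential $3/(4x^2)$. The difference of the potentials is bounded and integrable. This gives $\sqrt{-i\pi\omega/2}\,F=1+O(1/|\omega|)$.

Now let $\omega$ lie in the fourth quadrant, and put $\varepsilon=|\omega|^{-\beta}$. Define
$$h_\nu^\pm(u)=\sqrt{\pi u/2}\;e^{\pm i\pi(2\nu+1)/4}H_\nu^{(1,2)}(u).$$
For $|u|\ge1$ and $|\arg u|\le\pi/2$, these functions equal $e^{\pm iu}(1+O(1/u))$.

**Propagation.** Let $x_0$ be either $0$, with index $\nu=1$, or $x_s-i\pi/2$, with index $\nu=j$. Join $x_0$ to $x_s$ through regular points by two straight pieces, possibly collinear, with directions between $0$ and $\pi/2$. Stop at distance $1/|\omega|$ from both ends. Assume that $\operatorname{Im}(\omega x)$ is monotone along the path.

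Then there are solutions $\chi_\pm$ of (3.1) with
$$\chi_\pm=O(\varepsilon|e^{\pm i\omega x}|)+\begin{cases}e^{\pm i\omega x_0}\,h_\nu^\pm(\omega(x-x_0))&\text{on the first piece,}\\ e^{\pm i\omega x_s}\,h_j^\mp(\omega(x_s-x))&\text{on the second,}\end{cases} \tag{A.1}$$
and with the corresponding estimates for $\chi_\pm'/\omega$.

To see this, let $\delta V$ be $V$ minus the inverse square term of the adjacent end. By (3.2), $\int|\delta V\,dx|/|\omega|=O(\varepsilon)$. Apply variation of parameters, starting at the end where $|e^{\pm i\omega x}|$ is smallest. By monotonicity, the Volterra kernel for $e^{\mp i\omega x}\chi_\pm$ is bounded by a constant times $|\delta V|/|\omega|$. Gronwall's inequality gives (A.1). At the junction the two approximations agree to relative order $1/|\omega|$.

**Passing the end point.** Put $u=\omega(x-x_s)$ and $\tilde u=e^{i\pi}u$. On $|u|=1$, equation (3.1) differs from the Bessel equation by $O(\varepsilon)$. The continuation formulas for Hankel functions read
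$$h_j^+(u)=h_j^-(\tilde u)+\kappa\,h_j^+(\tilde u),\qquad h_j^-(u)=h_j^+(\tilde u),\qquad\kappa=-2i\cos\pi j .$$
Write the Cauchy data of $\psi_+$ at $x_s+i/|\omega|$ as those of $Ah_j^+(u)+Bh_j^-(u)$. Continuing clockwise around $x_s$ onto the path, we find
$$\psi_+=(A+\mathcal E_1)\,e^{-i\omega x_s}\chi_++(B+\kappa A+\mathcal E_2)\,e^{i\omega x_s}\chi_-, \tag{A.2}$$
where $\mathcal E_{1,2}=O(\varepsilon)(|A|+|B|)$.

**The ingoing condition.** Take the vertical path from $x_s-i\pi/2$, which Proposition 2 allows. We have $\psi_+(x-i\pi/2)=e^{\pi\omega/2}\psi_+(x)$ exactly. Evaluating (A.2) at the lower end of the path therefore gives
$$B=e^{-\pi\omega}(B+\kappa A)+O(\varepsilon)(|A|+|B|).$$
Away from the points $-2il$, it follows that
$$B+\kappa A=A\Big[\frac{\kappa}{1-e^{-\pi\omega}}+O(\varepsilon)\Big].$$

The mean of $e^{-i\omega x}\psi_+$ over one period equals $1$. Compute it along the vertical path and the semicircle around $x_s$. On this path $e^{2i\omega(x_s-x)}$ is bounded and has integral $O(1/|\omega|)$. So the $\chi_-$ term and the semicircle contribute only at relative order $\varepsilon$, and $A=e^{i\omega x_s}(1+O(\varepsilon))$.

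On any path of the above kind we thus have
$$\psi_+=(1+O(\varepsilon))\,\chi_++\Big[\frac\kappa{1-e^{-\pi\omega}}+O(\varepsilon)\Big]e^{2i\omega x_s}\chi_- . \tag{A.3}$$

**The boundary.** For $|\omega x|\le1$, the equation in the variable $\omega x$ differs from the Bessel equation of index $1$ by $O(|\omega|^{-2})$. Also $u^{1/2}h_1^\pm(u)\to\sqrt{2/\pi}\,e^{\pm i\pi/4}$ as $u\to0$. So (A.3) gives (3.3) whenever there is a monotone path from $0$ to $x_s$.

If the end point is visible, the straight segment is such a path for every $\omega$. In general, follow the real axis to $X-\delta$ and then go straight to $x_s$. For small $\delta$, the triangle with vertices $X-\delta$, $X$ and $x_s$ is regular apart from $x_s$, by Proposition 2 and the expansion at the end point. This path is monotone when $-\pi/2\le\arg\omega\le-\arg(\delta+i\pi/4)$, which gives the sector in the lemma.

Finally, (A.3) on the vertical path bounds $\psi_+$ and $\psi_+'$ at $x=X$ by $e^{c|\omega|}$ throughout the quadrant. Gronwall's inequality along the real axis gives a bound of the same form for $F$. Symmetry and the maximum principle in the excluded discs then show that $F\sinh(\pi\omega/2)$ has exponential type. ∎
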